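# Recognizing k-leaf powers is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

## Abstract

We decide whether an n-vertex graph is a k-leaf power, and construct a k-leaf root if one exists, in time $2^{O(k^2)}n^2$. The best previous bound was $n^{f(k)}$, where $f$ is a tower function. This answers two questions of Lafond. The algorithm glues partial roots along shared subtrees with only $O(k)$ nodes, and it also finds k-Steiner roots.

A second gluing construction characterizes k-leaf powers by integer vertex heights. It shows that k-leaf powers are definable in monadic second-order logic, so that vertex deletion and edge editing to k-leaf powers are fixed-parameter tractable for every k. It also improves the upper bound on leaf rank from $2n4^n$ to $n2^n+2$.

## 1. Introduction

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges, and let $k\ge2$. A *k-leaf root* of $G$ is a tree with leaf set $V$ in which two distinct leaves have distance at most $k$ exactly when they are adjacent in $G$. If such a tree exists, $G$ is a *k-leaf power* [22]. The least such $k$ is the *leaf rank* of $G$. A *k-Steiner root* is defined in the same way, except that vertices of $G$ may be arbitrary distinct nodes of the tree.

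### Previous results

**Recognition.** Linear-time algorithms are known for $k\le5$ [4, 5, 8], and Ducoffe [12] gave a polynomial algorithm for $k=6$. Eppstein and Havvaei [14] proved fixed-parameter tractability in $k$ plus the degeneracy of $G$.

The best general algorithm is Lafond's [19]. It runs in time $n^{f(k)}$, where $f$ is a tower of height $\Omega(k)$. Lafond asked whether the problem is fixed-parameter tractable (FPT) in $k$, and whether the tower can be avoided even in the exponent of $n$. Dupré la Tour, Lafond and Ndiaye [13] proved NP-completeness when $k$ is given in unary, and they repeated the FPT question.

For k-Steiner roots, polynomial algorithms were known for $k\le4$ [8, 12, 21]. Lafond's result covers every fixed $k$ for graphs without true twins.

**Modification.** Edge editing to k-leaf powers was known to be FPT in the number of edits for $k\le4$ [11], and larger $k$ was left open [3]. Ahn, Eiben, Kwon and Oum [2] observed that vertex deletion is FPT for $k=4$. They asked whether k-leaf powers are definable in monadic second-order logic for $k\ge5$.

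**Leaf rank.** Bruhn and Rautenbach [6] proved that a finite leaf rank is at most $2n4^n$. Høgemo [17] constructed graphs with finite leaf rank $\Omega(2^{n/4})$.

### New results

**Theorem 1.** Given $G$ and $k\ge 2$, one can construct a k-leaf root of $G$, or decide that none exists, in deterministic time $2^{O(k^2)}n^2$. The same holds for k-Steiner roots.

This answers both of Lafond's questions. Trying $k=2,3,\dots$ gives an optimal leaf root of any graph of leaf rank $\kappa$ in time $2^{O(\kappa^2)}n^2$. By the NP-hardness for unary $k$ [13], no algorithm runs in time $2^{k^{o(1)}}n^{O(1)}$ unless the Exponential Time Hypothesis fails.

Write $\mathrm{MSO}_1$ for monadic second-order logic with quantification over vertices and vertex sets.

**Theorem 2.** For every $k\ge2$ there is an $\mathrm{MSO}_1$ sentence, computable from $k$, that holds exactly in the k-leaf powers.

**Corollary 3.** Given $G,k,a,b,c$, one can decide whether $G$ can be made a k-leaf power by at most $a$ vertex deletions, $b$ edge deletions and $c$ edge insertions in time $F(k,a+b+c)\,n^{1+o(1)}+O(m)$, for some function $F$.

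**Theorem 4.** If an n-vertex graph has finite leaf rank, then its leaf rank is at most $n2^n+2$.

### The idea and its sources

We start from the gluing method of Ceban and Rosenke [7], who build on [20] to compute optimal leaf roots of (bull, gem)-free chordal graphs. They split the graph at cut vertices and solve each piece with an artificial vertex standing for the outside. The local roots are identified along single pendant edges and otherwise kept disjoint. Non-adjacency between pieces then follows from lower bounds on distances to the shared edges.

We extend this method to cuts crossed by arbitrarily many edges. In a given root, the two sides of a cut may overlap in a very large subtree. However, adjacency across the cut needs only the overlap spanned by the *centres* of the neighbourhoods across the cut. When these neighbourhoods are nested, their centres span a subtree with $O(k)$ nodes. This subtree replaces the pendant edge, and distance bounds on it replace the artificial vertex.

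Several other ingredients have precedents:

- We find suitable cuts by iterative compression [23].
- Distance profiles appear in [9, 12, 19], and Ducoffe [12] studies centres of nested clique intersections.
- Our height characterization is an instance of the classical passage from tree metrics to ultrametrics, as used in [1, 15].
- Recording depths modulo a constant appears in [14].

## 2. Preliminaries

Let $q\ge0$ be an integer. A *q-model* of $G$ is a tree $T$ with a map $\varphi:V\to V(T)$, not necessarily injective, such that for distinct $x,y\in V$,
$$xy\in E\iff d_T(\varphi(x),\varphi(y))\le q .$$
Inside distances we write $x$ for $\varphi(x)$. Injective q-models are exactly q-Steiner roots.

A graph is a k-leaf power if and only if it has a $(k-2)$-model. For $n\le2$ both statements hold. For $n\ge3$, a leaf root gives a model by mapping each leaf to its neighbour. Conversely, given a model, attach a new leaf $x$ at $\varphi(x)$ for each $x\in V$, and take the smallest subtree containing these leaves. **From now on, $q=k-2$.**

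Having a q-model, or an injective one, is inherited by induced subgraphs. A graph with a q-model is chordal, since it is the intersection graph of balls of radius $q/2$ in a tree [16].

A *point* of a tree is a node or the midpoint of an edge, so distances between points lie in $\frac12\mathbb Z$. Subtrees consist of whole edges and their ends, or of a single node. For a subtree $Z$ and a point $p$, let $\pi_Z(p)$ be the point of $Z$ nearest to $p$. Then
$$d(p,z)=d(p,\pi_Z(p))+d(\pi_Z(p),z)\qquad\text{for every point } z \text{ of } Z. \tag{1}$$

The following fact is standard.

**Lemma 5.** For every nonempty set $X$ of nodes of a tree, there are a point $c(X)$ and a number $r(X)\ge0$ such that
$$\max_{x\in X}d(p,x)=r(X)+d(p,c(X))\qquad\text{for every point }p. \tag{2}$$
If $\emptyset\ne X\subseteq X'$, then
$$d(c(X),c(X'))\le r(X')-r(X). \tag{3}$$

*Proof.* Take $a,b\in X$ at maximum distance. Let $c$ be the midpoint of the path between them, and let $r=d(a,b)/2$. For any point $p$, the point $c$ lies on the path from $p$ to $a$ or on the path from $p$ to $b$. Hence
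$$\max\{d(p,a),d(p,b)\}=r+d(p,c).$$
Taking $p=x\in X$ gives $d(x,c)\le r$. The triangle inequality now gives (2). For (3), apply (2) to $X$ with $p=c(X')$. ∎

Two disjoint vertex sets are *complete* to each other if all edges between them are present, and *anticomplete* if none is.

## 3. The algorithm

### 3.1 Thin hierarchies

A *hierarchy* on $V$ is a rooted binary tree whose nodes, called *members*, are subsets of $V$. The root is $V$, the leaves are the singletons, and every non-leaf member $A$ is the disjoint union of its children $A_1,A_2$. There are $2n-1$ members. Put
$$\mathcal N(A)=\{N(y)\cap A: y\in V\setminus A\}\cup\{\emptyset\}.$$
If $X\in\mathcal N(A)$, then $X\cap A_i\in\mathcal N(A_i)$ for $i=1,2$.

A hierarchy is *thin* if it satisfies two conditions.

- **(T1)** For every member $A$, we have $\mathcal N(A)=\mathcal C\cup\{X^*\}$, where $\mathcal C$ is an inclusion chain of at most $q+2$ sets and $X^*$ is contained in the largest set of $\mathcal C$. We allow $X^*\in\mathcal C$.
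- **(T2)** For all siblings $A_1,A_2$, the sets $N(x)\cap A_2$ with $x\in A_1$ form a chain.

The *tables* of a hierarchy list names for the sets in each $\mathcal N(A)$, with $\emptyset$ marked. For each non-leaf member $A$ they also record:

- the maps $X\mapsto X\cap A_i$;
- for all $X_1\in\mathcal N(A_1)$ and $X_2\in\mathcal N(A_2)$, whether $X_1$ is complete to $X_2$, and whether $A_1\setminus X_1$ is anticomplete to $A_2\setminus X_2$.

**Lemma 6.** Let $v$ be a vertex whose neighbourhood is a nonempty clique. Given the adjacency matrix of $G$ and a q-model $(T',\varphi')$ of $G-v$, one can compute a thin hierarchy of $G$ and its tables in time $O(|V(T')|)+k^{O(1)}n$.

*Proof.* Choose $u\in N(v)$, root $T'$ at $\varphi'(u)$, and write $d'$ for distance in $T'$.

*Construction.* For a node $t$, let $V_t$ be the set of vertices mapped into the subtree rooted at $t$. It is partitioned into the singletons $\{x\}$ with $\varphi'(x)=t$ and the nonempty sets $V_s$ for children $s$ of $t$. Working bottom-up, form $V_t$ by merging these parts one at a time. At the root of $T'$, merge $\{u\}$ last. Finally, merge $V-v$ with $\{v\}$.

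*Thinness.* For a member $A\subseteq V-v$, let $t(A)$ be the node at which it was formed, with $t(\{x\})=\varphi'(x)$. The path in $T'$ from any $x\in A$ to any $y\in (V-v)\setminus A$ passes through $t(A)$. Therefore
$$N(y)\cap A=\{x\in A: d'(x,t(A))\le q-d'(y,t(A))\}.$$
These sets, together with $\emptyset$, form a chain $\mathcal C$ of at most $q+2$ sets. This proves (T2) for siblings inside $V-v$. For the siblings $V-v$ and $\{v\}$, (T2) is trivial.

Condition (T1) is trivial for $V$, $V-v$, $\{u\}$ and $\{v\}$. Every other member $A$ avoids both $u$ and $v$. Since $N(v)$ is a clique containing $u$, the remaining set $X^*=N(v)\cap A$ is contained in $N(u)\cap A\in\mathcal C$. This proves (T1).

*Tables.* For a member $A\subseteq V-v$, label each $x\in V-v$ by three data: whether $x\in A$, whether $xv\in E$, and $\min\{d'(x,t(A)),q+1\}$. Give $v$ its own label. There are $O(k)$ labels, and they determine all adjacencies between $A$ and $V\setminus A$. We compute one representative of each label that occurs.

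Suppose $A$ has children $A_1,A_2$. The path from any $x\in A_i$ to $t(A)$ or to $t(A_{3-i})$ passes through $t(A_i)$. The path from any $y\in(V-v)\setminus A$ to $t(A_i)$ passes through $t(A)$. So the representatives inside $A$ can be chosen, bottom-up, from those inside $A_1$ and $A_2$. The representatives outside $A_i$ can then be chosen, top-down, from those outside $A$ and those inside $A_{3-i}$. Labels are updated using depths in $T'$.

Name each nonempty set $N(y)\cap A$ by an outside representative $y$. All table entries for a member now follow from $k^{O(1)}$ adjacency tests between representatives. The same holds at the root $V$, with $v$ representing the child $\{v\}$. ∎

### 3.2 Small shared subtrees

Put $L=17q+4$. The next lemma applies to *every* model of $G$, even one unrelated to the model used to build the hierarchy.

**Lemma 7.** Let $G$ be connected with $n\ge2$, and fix a thin hierarchy and a q-model $(T,\varphi)$ of $G$. For a member $A\ne V$, let $Z_A$ be the smallest subtree of $T$ containing the points $c(X)$ for all nonempty $X\in\mathcal N(A)$. Let $Z_V$ be a single node of $Z_B$, where $B$ is a child of $V$.

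Then for each member $A$ with children $A_1,A_2$, the smallest subtree $W_A$ containing $Z_A$, $Z_{A_1}$ and $Z_{A_2}$ has at most $L$ nodes.

Here $c(X)$ and $r(X)$ refer to the set of nodes $\varphi(X)$.

*Proof.* Let $A\neq V$, and let $\partial A$ be the set of vertices of $A$ with a neighbour outside $A$. It is nonempty because $G$ is connected. By (T1), it is the largest set of $\mathcal N(A)$. So $\partial A\subseteq N(y)$ for some $y$, and (2) gives $r(\partial A)\le q$. Put $c_A=c(\partial A)$. Every vertex of $\partial A$ is within distance $q$ of $c_A$.

Walk through the centres of the nonempty sets of $\mathcal C$ in increasing order. By (3), the lengths of the steps telescope to at most $q$. The walk ends at $c_A$. If $X^*\ne\emptyset$, continue to $c(X^*)$, which costs at most $q$ by (3). The walk has at most $4q$ half-edge steps, so $Z_A$ has at most $4q+1$ edges.

Now let $A$ be any member with children $A_1,A_2$. If an edge joins $A_1$ to $A_2$, its ends lie in $\partial A_1$ and $\partial A_2$, so $d(c_{A_1},c_{A_2})\le3q$. Otherwise $A\ne V$ and $\partial A_1,\partial A_2\subseteq\partial A$, so (3) gives $d(c_{A_1},c_{A_2})\le2q$.

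If $A\ne V$, then $\partial A$ meets $\partial A_1$ or $\partial A_2$. Hence $c_A$ is within distance $2q$ of $c_{A_1}$ or $c_{A_2}$. In all cases, $W_A$ has at most $3(4q+1)+5q=L-1$ edges. ∎

### 3.3 States

Fix a thin hierarchy. Write $\delta(p,x)=\min\{d(p,x),q+1\}$.

A *profile* on a tree $Z$ is a function $f$ from the points of $Z$ to $\{0,\frac12,1,\dots,q+1\}$ such that $|f(p)-f(p')|\le d(p,p')$ for all points $p,p'$. If $Z$ is a subtree of $W$, we extend $f$ to the points of $W$ by
$$\hat f(p)=\min\{q+1,\ d(p,\pi_Z(p))+f(\pi_Z(p))\}.$$

A *state* of a member $A$ consists of a tree $Z$ on the node set $\{1,\dots,\ell\}$ for some $\ell\le L$, together with two profiles $f_X,g_X$ on $Z$ for each $X\in\mathcal N(A)$.

A q-model of $G[A]$ *realizes* the state if its tree contains a copy of $Z$ such that, for all $X\in\mathcal N(A)$ and all points $p$ of $Z$,
$$\delta(p,x)\le f_X(p)\quad(x\in X),\qquad\quad \delta(p,x)\ge g_X(p)\quad(x\in A\setminus X). \tag{4}$$

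A profile changes by $0$ or $\pm\frac12$ along each half-edge. So there are at most $(2q+3)9^L$ profiles on $Z$. By (T1), $|\mathcal N(A)|\le q+3$. The number of states of $A$ is therefore at most
$$L^L\bigl((2q+3)9^L\bigr)^{2(q+3)}=2^{O(k^2)}. \tag{5}$$

Let $A$ have children $A_1,A_2$. A state $(Z,f,g)$ of $A$ is *compatible* with states $(Z_i,f^i,g^i)$ of $A_i$, $i=1,2$, if there is a tree $W$ with at most $L$ nodes that contains copies of $Z,Z_1,Z_2$, possibly overlapping, and satisfies the following conditions.

- **(C1)** For all $X\in\mathcal N(A)$, $i\in\{1,2\}$ and points $p$ of $Z$, we have $g_X(p)\le\hat g^i_{X\cap A_i}(p)$. If $X\cap A_i\neq\emptyset$, we also have $f_X(p)\ge\hat f^i_{X\cap A_i}(p)$.
- **(C2)** If nonempty sets $X_1\in\mathcal N(A_1)$ and $X_2\in\mathcal N(A_2)$ are complete to each other, then *some* point $p$ of $W$ satisfies $\hat f^1_{X_1}(p)+\hat f^2_{X_2}(p)\le q$.
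- **(C3)** If $X_1\in\mathcal N(A_1)$, $X_2\in\mathcal N(A_2)$, and $A_1\setminus X_1$ is anticomplete to $A_2\setminus X_2$, then *every* point $p$ of $W$ satisfies $\hat g^1_{X_1}(p)+\hat g^2_{X_2}(p)>q$.

When we seek an injective model, we add one more condition.

- **(C4)** Every point $p$ of $W$ satisfies $\hat g^1_{\emptyset}(p)+\hat g^2_{\emptyset}(p)>0$.

We define *accepted* states bottom-up. A singleton $\{x\}$ has exactly one accepted state. In it, $Z$ is one node, $f_X=0$ for all $X$, and $g_X$ equals $q+1$ if $x\in X$ and $0$ otherwise. A state of any other member is accepted if it is compatible with some pair of accepted states of its children.

### 3.4 Correctness

**Lemma 8 (gluing).** Every accepted state of $A$ is realized by a q-model of $G[A]$. If (C4) is imposed, the model can be chosen injective.

*Proof.* We use induction. For a singleton, take a one-node tree.

Otherwise, let $W$ witness compatibility with accepted states of $A_1$ and $A_2$, and let $(T_i,\varphi_i)$ realize those states. Take disjoint copies of $W,T_1,T_2$. For $i=1,2$, identify the copy of $Z_i$ in $T_i$ with its copy in $W$. Call the result $T$, and put $\varphi=\varphi_1\cup\varphi_2$.

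The graph $T$ arises from $W$ by attaching each component of $T_1-V(Z_1)$ and $T_2-V(Z_2)$ by a single edge. So $T$ is a tree with the following properties.

(a) Each $T_i$ is a subtree of $T$, so distances within $A_i$ are unchanged.

(b) The path from any $x\in A_1$ to any $y\in A_2$ meets $W$.

(c) For $x\in A_i$ and a point $p$ of $W$, the path from $p$ to $x$ passes through $\pi_{Z_i}(p)$.

By (c) and (4), for every $X\in\mathcal N(A_i)$ and every point $p$ of $W$,
$$\delta(p,x)\le\hat f^i_X(p)\quad(x\in X),\qquad\quad\delta(p,x)\ge\hat g^i_X(p)\quad(x\in A_i\setminus X). \tag{6}$$
Together with (C1), this gives (4) for the state of $A$.

By (a), it remains to check the pairs $x\in A_1$, $y\in A_2$. Put $X_1=N(y)\cap A_1\in\mathcal N(A_1)$.

*Suppose $xy\in E$.* Then $x\in X_1$. Choose $x'\in X_1$ for which $X_2=N(x')\cap A_2$ is smallest. Then $y\in X_2$, and by (T2), $X_1$ is complete to $X_2$. By (C2) and (6), some point $p$ satisfies $\delta(p,x)+\delta(p,y)\le q$. Neither term is truncated, so $d(x,y)\le q$.

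*Suppose $xy\notin E$.* Then $x\in A_1\setminus X_1$. Choose $x'\in A_1\setminus X_1$ for which $X_2=N(x')\cap A_2$ is largest. Then $y\notin X_2$, and by (T2), $A_1\setminus X_1$ is anticomplete to $A_2\setminus X_2$. By (b), some node $p$ of $W$ lies on the path from $x$ to $y$. By (6) and (C3),
$$d(x,y)=d(x,p)+d(p,y)\ge\hat g^1_{X_1}(p)+\hat g^2_{X_2}(p)>q.$$

Under (C4), the same computation with $\hat g^1_\emptyset$ and $\hat g^2_\emptyset$ gives $d(x,y)>0$ for all $x\in A_1$ and $y\in A_2$. So injectivity is preserved. ∎

**Lemma 9.** If $G$ is connected, $n\ge2$, and $G$ has a q-model, then $V$ has an accepted state. If the model is injective, this remains true with (C4) imposed.

*Proof.* Fix a model $(T,\varphi)$, and take $Z_A$ and $W_A$ from Lemma 7. For a member $A$, a set $X\in\mathcal N(A)$ and any point $p$ of $T$, put
$$F_X(p)=\max_{x\in X}\delta(p,x),\qquad \Gamma_{A,X}(p)=\min_{x\in A\setminus X}\delta(p,x),$$
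where $\max\emptyset=0$ and $\min\emptyset=q+1$. The restrictions of these functions to $Z_A$ are profiles. After numbering the nodes of $Z_A$, they form a state $\sigma_A$.

We show that every $\sigma_A$ is accepted. For $A=\{x\}$, the tree $Z_A$ is the node $\varphi(x)$, and $\sigma_A$ is the accepted state. For any other member $A$, it suffices to show that $W=W_A$ makes $\sigma_A$ compatible with $\sigma_{A_1}$ and $\sigma_{A_2}$.

Let $X\in\mathcal N(A_i)$, let $p$ be a point of $W$, and let $p'=\pi_{Z_{A_i}}(p)$. If $X\ne\emptyset$, then $c(X)$ lies in $Z_{A_i}$. So (1) and (2) give
$$\max_{x\in X}d(p,x)=d(p,p')+\max_{x\in X}d(p',x).$$
Truncating at $q+1$ yields
$$\hat f^i_X(p)=F_X(p)\qquad(X\ne\emptyset). \tag{7}$$
For every $X$, the triangle inequality $d(p,x)\le d(p,p')+d(p',x)$ yields
$$\hat g^i_X(p)\ge\Gamma_{A_i,X}(p). \tag{8}$$

*Condition (C1).* This follows from (7) and (8), because $F_X\ge F_{X\cap A_i}$ and $\Gamma_{A,X}\le\Gamma_{A_i,X\cap A_i}$.

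*Condition (C2).* Take $p=c(X_1)$, which lies in $W$. For every $y\in X_2$, equation (2) gives
$$r(X_1)+d(p,y)=\max_{x\in X_1}d(x,y)\le q.$$
So $F_{X_1}(p)+F_{X_2}(p)\le q$, and (7) applies.

*Condition (C3).* If $A_i\setminus X_i$ is empty for some $i$, then $\hat g^i_{X_i}=q+1$ everywhere. Otherwise, all $x\in A_1\setminus X_1$ and $y\in A_2\setminus X_2$ satisfy $d(x,y)>q$. Hence $\delta(p,x)+\delta(p,y)>q$ at every point $p$, and (8) applies.

*Condition (C4).* If $\varphi$ is injective, then $\delta(p,x)+\delta(p,y)>0$ for all $x\in A_1$ and $y\in A_2$. Again (8) applies. ∎

### 3.5 Proof of Theorem 1

Models of different components can be joined by paths of length $q+1$, so assume that $G$ is connected. Reject if $G$ is not chordal. Otherwise, compute in linear time an ordering $v_1,\dots,v_n$ in which the earlier neighbours of each vertex form a clique [24].

Put $G_j=G[\{v_1,\dots,v_j\}]$. Deleting a vertex whose neighbourhood is a clique preserves connectivity, so each $G_j$ is connected.

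Start with the one-node model of $G_1$. For $j=2,\dots,n$, do the following.

1. Apply Lemma 6 to $G_j$, the vertex $v_j$, and the model of $G_{j-1}$.
2. Compute all accepted states bottom-up, storing one witness for each.
3. If the root has no accepted state, reject. This is correct by Lemma 9 and heredity.
4. Otherwise, build a model of $G_j$ as in Lemma 8.

To test three states for compatibility, enumerate the $L^{O(L)}$ choices of $W$ and the three embeddings, and check the conditions using the tables. By (5), step 2 takes time $2^{O(k^2)}$ per member.

The model in step 4 is glued from one tree with at most $L$ nodes per member. It therefore has $O(kn)$ nodes and can be assembled in time $k^{O(1)}n$.

Each iteration takes time $2^{O(k^2)}n$, for a total of $2^{O(k^2)}n^2$. The final $(k-2)$-model gives a k-leaf root. For k-Steiner roots, run the same algorithm with $q=k$ and with (C4) imposed. ∎

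## 4. Heights and logical definability

We now glue the smallest possible pieces: one path for each vertex, running from a common root to that vertex. The paths are identified only as far as the edges of $G$ require.

For $h:V\to\mathbb Z$, put
$$w_h(x,y)=\left\lceil\frac{h(x)+h(y)-q}{2}\right\rceil .$$
Call $h$ *smooth* if $|h(x)-h(y)|\le q$ for every edge $xy$. A path in $G$ is *bad* for $h$ if its ends $u,v$ are distinct and non-adjacent, and every edge $xy$ of the path satisfies $w_h(x,y)\ge w_h(u,v)$. Adding an even constant to $h$ changes neither notion.

**Lemma 10.** $G$ has a q-model if and only if some smooth $h$ has no bad path.

*Proof.* Consider any rooted tree $T$ and any map $\varphi:V\to V(T)$. Let $h(x)$ be the depth of $\varphi(x)$, and let $a(x,y)$ be the depth of the lowest common ancestor of $\varphi(x)$ and $\varphi(y)$. Since $d(x,y)=h(x)+h(y)-2a(x,y)$,
$$d(x,y)\le q\iff a(x,y)\ge w_h(x,y). \tag{9}$$

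Suppose $(T,\varphi)$ is a q-model, rooted anywhere. Then $h$ is smooth. For a path $u=x_0,\dots,x_s=v$ with distinct non-adjacent ends, (9) gives
$$w_h(u,v)>a(u,v)\ge\min_i a(x_{i-1},x_i)\ge\min_i w_h(x_{i-1},x_i).$$
So the path is not bad.

Conversely, let $h$ be smooth with no bad path. After adding an even constant, we may assume $w_h\ge1$ and $h\geq 1$ everywhere. Smoothness gives $w_h(x,y)\le\min\{h(x),h(y)\}$ for every edge $xy$.

For $j\ge1$, let $H_j$ be the graph on $\{x:h(x)\ge j\}$ whose edges are the $xy\in E$ with $w_h(x,y)\ge j$. Build a rooted tree whose nodes at depth $j\geq 1$ are the components of $H_j$. The parent of such a node is the component of $H_{j-1}$ containing it, or the root if $j=1$. Map $x$ to its component in $H_{h(x)}$.

For $j\ge1$, we have $a(x,y)\ge j$ exactly when $x$ and $y$ lie in one component of $H_j$. So every edge $xy$ satisfies $a(x,y)\ge w_h(x,y)$. A non-adjacent pair satisfying this inequality would be joined by a bad path. By (9), we have a q-model. ∎

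Heights are unbounded, so a formula cannot guess them directly. The next lemma allows us to work with residues.

**Lemma 11.** If $h$ is smooth, then the values of $h$ on a shortest bad path differ by at most $2q$.

*Proof.* Let $u=x_0,\dots,x_s=v$ be shortest among all bad paths. If $s=2$, the claim follows from smoothness. Assume $s\ge3$, and put $S=h(u)+h(v)$.

Every edge $xy$ of the path has $h(x)+h(y)\ge S-1$. By smoothness, every vertex $x$ of the path satisfies
$$2h(x)\ge S-q-1.$$
Let $x_i$ maximize $h$ on the path. We claim that $2h(x_i)\le S+2q$.

Suppose $i=0$; the case $i=s$ is symmetric. Then $w_h(x_1,v)\le w_h(u,v)$. So $x_1v\in E$, since otherwise $x_1,\dots,x_s$ would be a shorter bad path. Hence $h(u)-h(v)\le2q$, which is the claim.

Suppose $0<i<s$, and put $y=x_{i-1}$ and $z=x_{i+1}$. Then $w_h(y,z)$ is at most both $w_h(y,x_i)$ and $w_h(x_i,z)$. So $yz\in E$, since otherwise $y,x_i,z$ would be a shorter bad path. Also $w_h(y,z)<w_h(u,v)$, since otherwise omitting $x_i$ would give a shorter bad path. Thus
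$$S>h(y)+h(z)\ge2h(x_i)-2q,$$
which proves the claim.

The values of $h$ on the path therefore differ by at most $\lfloor(3q+1)/2\rfloor\le2q$. ∎

### Proof of Theorem 2

Let $M=4q+2$, and consider a colouring $\gamma:V\to\mathbb Z_M$. For $a\in\{0,\dots,M-1\}$, let $V_a$ be the set of vertices $x$ whose colour is congruent to an integer in $[a,a+2q]$. That integer is unique, and we call it $h_a(x)$.

We claim that $G$ has a q-model if and only if $G$ is chordal and some colouring $\gamma$ satisfies both of the following.

1. For every edge $xy$, the difference $\gamma(y)-\gamma(x)$ is congruent to an integer $\Delta(x,y)\in[-q,q]$.
2. For every $a$, the graph $G[V_a]$ has no bad path for $h_a$.

*Comparing heights and residues.* Let $h$ be smooth with $h\equiv\gamma\pmod M$. We first show that condition 2 holds exactly when $h$ has no bad path.

On an edge $xy$ of $G[V_a]$, the integers $h(y)-h(x)$ and $h_a(y)-h_a(x)$ are congruent modulo $M$ and differ by at most $3q<M$. So they are equal. Hence $h-h_a$ is constant on each component of $G[V_a]$, and this constant is a multiple of the even number $M$. A path in $G[V_a]$ is therefore bad for $h_a$ exactly when it is bad for $h$. By Lemma 11, if $h$ has a bad path, then it has one inside some $V_a$. This proves the assertion.

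*Necessity.* If $G$ has a q-model, it is chordal. Take $h$ from Lemma 10 and let $\gamma=h\bmod M$. Both conditions hold.

*Sufficiency.* Let $G$ be chordal and let $\gamma$ satisfy both conditions. The integers $\Delta(x,y)$ are uniquely determined and antisymmetric. Their sum around a triangle is divisible by $M$ and has absolute value at most $3q$, so it is zero. Splitting cycles along chords shows that the sum around every cycle is zero.

Choose a height congruent to $\gamma$ at one vertex of each component, and extend it by $h(y)-h(x)=\Delta(x,y)$. This gives a well-defined smooth $h$ with $h\equiv\gamma \pmod M$. By condition 2 it has no bad path, so Lemma 10 gives a q-model. This proves the claim.

*The sentence.* Chordality is expressible in $\mathrm{MSO}_1$: no set of at least four vertices induces a connected 2-regular graph. The colouring is described by $M$ existentially quantified sets, and condition 1 is first-order.

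Condition 2 is a finite conjunction over $a$ and over $i,j\in[a,a+2q]$. Each conjunct says that no distinct non-adjacent $u,v\in V_a$ with $h_a(u)=i$ and $h_a(v)=j$ are connected by edges $xy$ of $G[V_a]$ satisfying
$$w_{h_a}(x,y)\ge\lceil(i+j-q)/2\rceil.$$
Whether an edge qualifies depends only on the colours of its ends, and reachability is expressible in $\mathrm{MSO}_1$. ∎

### Proof of Corollary 3

We use two published results.

- Korhonen and Sokołowski [18, Theorem 1.1]: given $G$ and $r$, in time $O_r(n^{1+o(1)})+O(m)$ one can either determine that $G$ has rank-width greater than $r$, or output a clique-width expression of $G$ with $2^{r+1}-1$ labels.
- Courcelle, Makowsky and Rotics [10]: an $\mathrm{MSO}_1$ sentence can be evaluated on a graph given by such an expression in linear time, with a constant depending only on the sentence and the number of labels.

A graph with a q-model has rank-width at most $q+1$. Indeed, apply the merging construction of Lemma 6 to a model of the whole graph. Every cut of the resulting hierarchy has an adjacency matrix with at most $q+1$ distinct nonzero columns.

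Put $\ell=a+b+c$. In a yes-instance, remove the deleted vertices and one end of each edited pair. At most $\ell$ vertices are removed, and what remains is a k-leaf power. Adding a vertex raises rank-width by at most one, so $G$ has rank-width at most $k+\ell$.

Run the algorithm of [18] with $r=k+\ell$, and reject if the rank-width is larger. Otherwise, use [10] to evaluate the following sentence. It existentially quantifies the at most $a$ deleted vertices, the ends of the at most $b$ deleted edges, and the ends of the at most $c$ inserted edges. It then asserts the sentence of Theorem 2, restricted to the remaining vertices and with the edited adjacency relation substituted. ∎

## 5. Proof of Theorem 4

As in [6, 13], we bound a vertex of a polyhedron by determinants. The gain comes from Lemma 10, which gives constraints with only four variables each.

Let $G$ have finite leaf rank. By Lemma 10, for some $q$ there is an integer function $h\ge0$ with no bad path. So every path with distinct non-adjacent ends $u,v$ contains an edge $xy$ with
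$$h(x)+h(y)<h(u)+h(v). \tag{10}$$

Let $P\subseteq\mathbb R^V$ be the polyhedron defined by $z\ge0$ and by the inequalities
$$z_u+z_v-z_x-z_y\ge1$$
for every non-edge $uv$ and edge $xy$ satisfying (10). It contains $h$ and contains no line, so it has a vertex $z$.

This vertex solves a nonsingular system $Bz=b$, where $b\in\{0,1\}^n$ and every row of the integer matrix $B$ has Euclidean norm at most 2. Put $D=|\det B|\ge1$. Then $Dz\in P$. By Cramer's rule, each coordinate of $Dz$ is a signed sum of at most $n$ minors of $B$ of order $n-1$. By Hadamard's inequality, it is an integer in $[0,n2^{n-1}]$.

Put $h'=2Dz$ and $q'=n2^n$. All values of $h'$ lie in $[0,q']$, so $h'$ is smooth for the threshold $q'$. For this threshold,
$$w_{h'}(x,y)=Dz_x+Dz_y-q'/2.$$
Since $Dz\in P$, every path with distinct non-adjacent ends $u,v$ has an edge $xy$ with $w_{h'}(x,y)<w_{h'}(u,v)$. So $h'$ has no bad path. By Lemma 10, $G$ has a $q'$-model, and hence is an $(n2^n+2)$-leaf power. ∎

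## 6. Remaining questions

We do not know whether the exponent $k^2$ in Theorem 1 is optimal, or whether linear time is possible for every fixed $k$. The function $F$ in Corollary 3 comes from general meta-theorems, and we do not know whether it can be made $2^{\mathrm{poly}(k,\ell)}$.

## References

1. R. Agarwala, V. Bafna, M. Farach, M. Paterson, M. Thorup. On the approximability of numerical taxonomy (fitting distances by tree metrics). *SIAM J. Comput.* 28, 1999.
2. J. Ahn, E. Eiben, O. Kwon, S. Oum. A polynomial kernel for 3-leaf power deletion. arXiv:1911.04249.
3. S. Bessy, C. Paul, A. Perez. Polynomial kernels for 3-leaf power graph modification problems. arXiv:0809.2858.
4. A. Brandstädt, V. B. Le. Structure and linear time recognition of 3-leaf powers. *Inf. Process. Lett.* 98, 2006.
5. A. Brandstädt, V. B. Le, R. Sritharan. Structure and linear-time recognition of 4-leaf powers. *ACM Trans. Algorithms* 5, 2008.
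6. H. Bruhn, D. Rautenbach. Maximal determinants of combinatorial matrices. arXiv:1711.09935, Theorem 13.
7. D. Ceban, C. Rosenke. Linear-time optimal leaf roots beyond 3-leaf powers. arXiv:2611.31464.
8. M.-S. Chang, M.-T. Ko. The 3-Steiner root problem. WG 2007.
9. Z.-Z. Chen, T. Jiang, G. Lin. Computing phylogenetic roots with bounded degrees and errors. *SIAM J. Comput.* 32, 2003.
10. B. Courcelle, J. A. Makowsky, U. Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. *Theory Comput. Syst.* 33, 2000.
11. M. Dom, J. Guo, F. Hüffner, R. Niedermeier. Error compensation in leaf power problems, *Algorithmica* 44, 2006; and Closest 4-leaf power is fixed-parameter tractable, *Discrete Appl. Math.* 156, 2008.
12. G. Ducoffe. Polynomial-time recognition of 4-Steiner powers. arXiv:1810.02304.
13. M. Dupré la Tour, M. Lafond, N. Ndiaye. Recognizing leaf powers and pairwise compatibility graphs is NP-complete. SODA 2026; arXiv:2510.19763.
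14. D. Eppstein, E. Havvaei. Parameterized leaf power recognition via embedding into graph products. *Algorithmica* 82, 2020.
15. M. Farach, S. Kannan, T. Warnow. A robust model for finding optimal evolutionary trees. *Algorithmica* 13, 1995.
16. F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. *J. Combin. Theory Ser. B* 16, 1974.
17. S. Høgemo. Lower bounds for leaf rank of leaf powers. IWOCA 2024; arXiv:2402.18245.
18. T. Korhonen, M. Sokołowski. Almost-linear time parameterized algorithm for rankwidth via dynamic rankwidth. arXiv:2402.12364.
19. M. Lafond. Recognizing k-leaf powers in polynomial time, for constant k. *ACM Trans. Algorithms* 19, 2023; arXiv:2110.15421.
20. V. B. Le, C. Rosenke. Computing optimal leaf roots of chordal cographs in linear time. *J. Graph Algorithms Appl.*, 2024; arXiv:2308.10756.
21. G. Lin, P. E. Kearney, T. Jiang. Phylogenetic k-root and Steiner k-root. ISAAC 2000.
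22. N. Nishimura, P. Ragde, D. M. Thilikos. On graph powers for leaf-labeled trees. *J. Algorithms* 42, 2002.
23. B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.* 32, 2004.
24. D. J. Rose, R. E. Tarjan, G. S. Lueker. Algorithmic aspects of vertex elimination on graphs. *SIAM J. Comput.* 5, 1976.
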